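\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\W}{\mathbb W}
\newcommand{\R}{\mathcal R}

\title{Factorizations of quasistaircase Macdonald polynomials\\ by a degree count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the factorization formulas of Colmenarejo, Dunkl and Luque for Macdonald polynomials indexed by quasistaircases, in both their shifted and homogeneous versions. The proof compares a number of linear factors with a degree, and quotes only classical facts about generic parameters. The second clustering property of Bernevig and Haldane follows.
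\end{abstract}

\section{Introduction}

Certain Jack polynomials with a negative rational parameter serve as trial wave functions for the fractional quantum Hall effect \cite{BH1}. Bernevig and Haldane \cite{BH2} conjectured several clustering properties, which describe these polynomials when some of the variables coincide. Their second property is an exact factorization. Baratta and Forrester \cite{BF} derived such factorizations from translation invariance, and conjectured a Macdonald analogue for rectangular partitions, which Dunkl and Luque proved \cite{DL}. Berkesch Zamaere, Griffeth and Sam \cite{BGS} obtained the predicted orders of vanishing from rational Cherednik algebras. Colmenarejo, Dunkl and Luque \cite[Theorem 7.3]{CDL} then factorized the Macdonald polynomials indexed by all quasistaircases.

The proof in \cite{CDL} first shows that the shifted polynomial becomes homogeneous at the special parameters. That step needs the highest weight theorem of Jolicoeur and Luque \cite{JL}, the description of the wheel ideal by Feigin, Jimbo, Miwa and Mukhin \cite{FJMM}, and an analysis of the eigenvalues. The later papers \cite{CD,CDL2} study the highest weight condition through singular nonsymmetric polynomials and representations of the Hecke algebra.

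The proof given here uses none of these results, and no difference operator. The polynomial to be factorized is evaluated on some free variables and a geometric progression $y,ty,t^2y,\dots$. At the special parameters, this alphabet can be rewritten in two ways with the two kinds of letters that occur in super Macdonald polynomials. One rewriting exhibits linear factors. The other shows that the degree in $y$ is at most the number of these factors. So the quotient does not depend on $y$, and we read it off at $y=0$ or $y=1$.

Several ingredients come from earlier work. The vanishing outside a hook is due to Sergeev and Veselov \cite{SV}, and to Berele and Regev \cite{BR} for Schur functions. Its connection with coinciding variables is discussed in \cite{KMSV,SV}. Counting roots against a degree is a familiar way to use a wheel condition; compare \cite[Appendix B]{BCS} for staircase Schur functions. Treating $t^N$ as a free parameter is the lifting used by Rains \cite{Rains}. Our contribution is the observation that, for a quasistaircase, the hook vanishing supplies both the roots and the matching degree bound.

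Section \ref{back} lists the facts that we quote, and Section \ref{gen} derives two lemmas for generic $(q,t)$. Section \ref{spec} introduces the quasistaircases and the special parameters. The factorizations are proved in Section \ref{fact}, and Section \ref{concl} passes to Jack polynomials.

\section{Background}\label{back}

\subsection{Symmetric functions and alphabets}

Partitions are identified with their diagrams, and $(i,j)$ is the box in row $i$ and column $j$. Symmetric functions have coefficients in $\mathbb C(q,t)$. An alphabet $\A$ is given by the values $p_d(\A)$ of the power sums, with $p_d(\A+\B)=p_d(\A)+p_d(\B)$ and $p_d(y\A)=y^dp_d(\A)$. For monomials $v,w$ in the variables and the parameters,
\[
p_d(v)=v^d,\qquad p_d\left(\frac{v-w}{1-t}\right)=\frac{v^d-w^d}{1-t^d}.
\]
We write $\X_n=x_1+\dots+x_n$, $\Y_{a,b}=y_a+\dots+y_b$ (empty if $a>b$) and $[a]_t=1+t+\dots+t^{a-1}$. The resultant of two finite alphabets is $\R(\X;\Y)=\prod_{x\in\X,\,y\in\Y}(x-y)$.

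We call $v=\frac{v-tv}{1-t}$ a \emph{letter} and $\frac{qv-v}{1-t}$ a \emph{dual letter}. A sum of $a$ letters and $b$ dual letters has \emph{type} $(a|b)$. By telescoping,
\begin{equation}\label{tele}
\frac{v-t^av}{1-t}\ \text{ has type }(a|0),\qquad \frac{q^bv-v}{1-t}\ \text{ has type }(0|b).
\end{equation}

\subsection{Macdonald polynomials}

Let $P_\nu$ be the monic Macdonald symmetric function. We use three facts from \cite[Chapter VI]{Mac}.
\begin{itemize}
\item[(P1)] $P_\nu(\A+\B)=\sum_{\kappa\subseteq\nu}P_{\nu/\kappa}(\A)P_\kappa(\B)$; see (7.9$'$) there.
\item[(P2)] On one letter, $P_{\nu/\kappa}$ vanishes unless $\nu/\kappa$ is a horizontal strip. On one dual letter, it vanishes unless $\nu/\kappa$ is a vertical strip. These follow from (7.15) and the duality (7.16), since evaluating $f$ on $\frac{qv-v}{1-t}$ is evaluating $\omega_{q,t}f$ on the single variable $-v$.
\item[(P3)] $P_{\mu+[m^n]}(\X_n)=(x_1\cdots x_n)^mP_\mu(\X_n)$ if $\mu$ has at most $n$ parts; see (4.17).
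\end{itemize}

\subsection{Shifted Macdonald polynomials}

For $\nu$ with at most $N$ parts, set $\langle\nu\rangle=[q^{\nu_1}t^{N-1},\dots,q^{\nu_{N-1}}t,q^{\nu_N}]$. The shifted polynomial $MS_\lambda(\X_N)$ of Knop and Sahi \cite{Knop,Sahi} is the symmetric polynomial with top homogeneous component $P_\lambda(\X_N)$ that vanishes at $\langle\nu\rangle$ for all $|\nu|<|\lambda|$. We use three facts about it.
\begin{itemize}
\item[(S1)] A symmetric polynomial of degree less than $d$ that vanishes at all $\langle\nu\rangle$ with $|\nu|<d$ is zero \cite[Theorem 2.3]{Knop}.
\item[(S2)] Let $c_\lambda=\prod_{(i,j)\in\lambda}(1-q^{\lambda_i-j}t^{\lambda'_j-i+1})$. For every $N$, the coefficients of $c_\lambda MS_\lambda(\X_N)$, and hence those of $c_\lambda P_\lambda$, lie in $\mathbb Z[q^{\pm1},t^{\pm1}]$ \cite[Section 5]{Knop}.
\item[(S3)] There are $B_{\lambda\nu}\in\mathbb Q(q,t)$, independent of $N$, such that
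\[
MS_\lambda(\X_N)=\sum_{\nu\subseteq\lambda}B_{\lambda\nu}\prod_{(i,j)\in\lambda/\nu}\left(1-q^{j-1}t^{1-i}\,t^N\right)P_\nu(\X_N).
\]
This is Okounkov's binomial formula \cite[(1.12)]{Ok} in the variables $x_it^{N-i}$, with the values at the origin given by \cite[(1.9)]{Ok} and \cite[VI (6.11$'$)]{Mac}. The values of the $B_{\lambda\nu}$ play no role below.
\end{itemize}
The facts (S1) and (S3) are needed only for the shifted version of the theorem.

\section{Two lemmas for generic $(q,t)$}\label{gen}

Both lemmas are known, the first from \cite[Section 5]{SV} and the second from \cite[Proposition 4.3]{CDL}. We include their proofs.

\begin{lemma}\label{hook}
If $\A$ has type $(a|b)$ and $\nu_{a+1}>b$, then $P_\nu(\A)=0$.
\end{lemma}

\begin{proof}
By (P1) and (P2), $P_\nu(\A)$ vanishes unless $\nu$ can be built from the empty diagram by adding $a$ horizontal strips and then $b$ vertical strips. The horizontal strips do not reach row $a+1$, and each vertical strip adds at most one box to it.
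\end{proof}

\begin{lemma}\label{standard}
Let $\mu$ have at most $n$ parts, $\lambda=\mu+[m^n]$, $n_0\geq0$ and $\gamma=q^mt^{n_0}$. Then
\[
MS_\lambda(\X_n+[n_0]_t)=\R\left(\X_n;t^{n_0}[m]_q\right)\gamma^{|\mu|}MS_\mu(\gamma^{-1}\X_n).
\]
\end{lemma}

\begin{proof}
Both sides are symmetric in $\X_n$ and, by (P3), have top component $P_\lambda(\X_n)$. By (S1), it suffices to see that both vanish at $\X_n=t^{n_0}\langle\nu\rangle$ when $\nu$ has at most $n$ parts and $|\nu|<|\lambda|$. The left side vanishes by definition. On the right, the resultant vanishes if $\nu_n<m$. Otherwise $\gamma^{-1}\X_n=\langle\nu-[m^n]\rangle$, which is a zero of $MS_\mu$.
\end{proof}

\section{Quasistaircases and the specialization $t^{\ell+1}q^{s-1}=1$}\label{spec}

\subsection{Admissible specializations}

Fix $\ell\geq1$ and $s\geq2$, and let $g=\gcd(\ell+1,s-1)$. As in \cite{FJMM,CDL}, we specialize
\[
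(t,q)=\left(u^{\frac{s-1}g},\ \omega_1u^{-\frac{\ell+1}g}\right),
\]
where $u$ is an indeterminate and $\omega_1^{(s-1)/g}$ is a primitive $g$th root of unity. The sign $\equiv$ denotes equality after this specialization. For integers $a,b$,
\begin{equation}\label{lattice}
t^aq^b\equiv1\iff(a,b)\in\mathbb Z\,(\ell+1,s-1).
\end{equation}
Indeed, the power of $u$ disappears exactly when $(a,b)=\frac eg(\ell+1,s-1)$ with $e\in\mathbb Z$, and what remains is $\omega_1^{e(s-1)/g}$. In particular, neither $q$ nor $t$ becomes a root of unity.

A rational function of $q,t$ is \emph{regular} if it can be written with a denominator $\not\equiv0$. A symmetric function is regular if its coefficients on the monomials, or equivalently on the products of power sums, are regular. Since $1-t^d\not\equiv0$, the value of a regular symmetric function on any of our alphabets can be specialized. The result depends only on the specialized power sums of the alphabet.

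\subsection{Quasistaircases}

Let $0\leq k\leq\ell$ and $\beta\geq0$, and let $r\geq0$ be a multiple of $s-1$. By \eqref{lattice}, the condition on $r$ is equivalent to the hypothesis of \cite[Theorem 7.1]{CDL} that $r\frac{\ell+1}{s-1}$ is an integer and $\omega_1^r=1$. Set
\[
n=k+\beta\ell,\qquad m=s+r,\qquad n_0=r\frac{\ell+1}{s-1}+\ell,\qquad N=n+n_0.
\]
From now on, $\lambda$ is the \emph{quasistaircase}
\[
\lambda=QS(\ell,k;s,r;\beta)=\left[((\beta+1)s+r)^k,(\beta s+r)^\ell,\dots,(s+r)^\ell,0^{n_0}\right].
\]
It has $n$ nonzero parts. Our formulas read $1=1$ when $n=0$, so we assume $n\geq1$ in the proofs. Write $\lambda=\mu+[m^n]$. Then $\mu=QS(\ell,k;s,0;\beta-1)$ if $\beta\geq1$, and $\mu=[0^k]$ if $\beta=0$. By \eqref{lattice},
\begin{equation}\label{two}
t^{n_0}\equiv t^\ell q^{-r}\qquad\text{and}\qquad t^{n_0+1}\equiv q^{1-m}.
\end{equation}

\subsection{Absence of poles}

The following check is of the same kind as those made for admissible partitions in \cite{FJMM}.

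\begin{lemma}\label{reg}
We have $c_\lambda\not\equiv0$. Hence $P_\lambda$ and $MS_\lambda$ are regular in any number of variables, and so are $P_\mu$ and $MS_\mu$.
\end{lemma}

\begin{proof}
If the factor of a box $(i,j)$ vanishes, then $\lambda_i-j=p(s-1)$ and $\lambda'_j-i+1=p(\ell+1)$ for some $p\geq1$. The second equality gives $i+p\ell\leq\lambda'_j$, so that $j\leq\lambda_{i+p\ell}=\lambda_i-ps$. This contradicts the first equality. Now apply (S2), and note that $\mu$ is zero or a quasistaircase.
\end{proof}

Let $\mathcal V$ be the set of regular symmetric functions that are $\mathbb C(q,t)$-linear combinations of the $P_\nu$ with $[m^n]\subseteq\nu\subseteq\lambda$. The individual terms of such a combination need not be regular. We have just seen that $P_\lambda\in\mathcal V$. The shifted polynomial is represented in $\mathcal V$ too.

\begin{lemma}\label{lift}
There is $F\in\mathcal V$ such that $F(\X_N)\equiv MS_\lambda(\X_N)$.
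\end{lemma}

\begin{proof}
Replacing $t^N$ by an indeterminate $T$ in (S3) defines a symmetric function $M(T)$, polynomial in $T$. By Lemma \ref{reg}, $M(t^L)$ is regular for every $L\geq|\lambda|$. The nodes $t^L$ remain distinct after specialization, so Lagrange interpolation shows that the coefficient of each power of $T$ in $M(T)$ is regular.

Take $F=M(q^{1-m}t^{n-1})$. This value of $T$ cancels the factor of the box $(n,m)$, so only the partitions $\nu$ containing that box survive, and $F\in\mathcal V$. Finally, $q^{1-m}t^{n-1}\equiv t^N$ by \eqref{two}.
\end{proof}

\section{Factorizations}\label{fact}

\subsection{One cluster}

\begin{proposition}\label{key}
For every $F\in\mathcal V$ there is a polynomial $G(\X_n)$, independent of $y$, such that
\[
F(\X_n+[n_0]_t\,y)\equiv\R\left(\X_n;t^{n_0}[m]_q\,y\right)G(\X_n).
\]
\end{proposition}

\begin{proof}
\emph{The roots.} Let $w=t^{n_0}q^jy$ with $0\leq j<m$. By \eqref{two},
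\[
w+[n_0]_t\,y=\frac{y-tw}{1-t}+\frac{w-t^{n_0}y}{1-t}
\equiv\frac{y-q^{-(m-1-j)}y}{1-t}+\frac{q^jt^{n_0}y-t^{n_0}y}{1-t}.
\]
By \eqref{tele}, the last alphabet consists of $(m-1-j)+j$ dual letters. Adding $\X_{n-1}$ to it gives an alphabet of type $(n-1|m-1)$. Every $P_\nu$ occurring in $F$ has $\nu_n\geq m$, so $F$ vanishes on this alphabet for generic $(q,t)$ by Lemma \ref{hook}. Therefore the specialization of $F(\X_n+[n_0]_t\,y)$ vanishes at $x_n=w$. By symmetry it is divisible by each of the $mn$ distinct linear forms $x_i-t^{n_0}q^jy$, and hence by their product, the resultant.

\emph{The degree.} By \eqref{two} and \eqref{tele} again,
\[
[n_0]_t\equiv\A:=\frac{1-t^\ell}{1-t}+\frac{t^\ell-q^{-r}t^\ell}{1-t},
\]
and $\A$ has type $(\ell|r)$. For generic $(q,t)$ and $\nu\subseteq\lambda$, (P1) gives
\[
P_\nu(\X_n+y\A)=\sum_{\kappa\subseteq\nu}y^{|\kappa|}P_{\nu/\kappa}(\X_n)P_\kappa(\A).
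\]
By Lemma \ref{hook}, only the partitions $\kappa$ contained in the first $r$ columns and the first $\ell$ rows of $\lambda$ contribute. These columns have $rn$ boxes, and these rows have
\[
k(\beta+1)s+(\ell-k)\beta s=sn
\]
further boxes. So $F(\X_n+y\A)$ has degree at most $rn+sn=mn$ in $y$, and this bound survives the specialization. The resultant has degree exactly $mn$ in $y$, so the quotient has degree at most $0$.
\end{proof}

\begin{theorem}\label{one}
With $\gamma=q^{s+r}t^{n_0}$, we have
\begin{align}
P_\lambda(\X_n+[n_0]_t\,y)&\equiv\R\left(\X_n;t^{n_0}[s+r]_q\,y\right)P_\mu(\X_n),\label{oneP}\\
MS_\lambda(\X_n+[n_0]_t\,y)&\equiv\R\left(\X_n;t^{n_0}[s+r]_q\,y\right)\gamma^{|\mu|}MS_\mu(\gamma^{-1}\X_n).\label{oneM}
\end{align}
\end{theorem}

\begin{proof}
For \eqref{oneP}, apply Proposition \ref{key} to $F=P_\lambda$ and find $G$ by setting $y=0$ and using (P3). For \eqref{oneM}, apply it to the function $F$ of Lemma \ref{lift} and find $G$ by setting $y=1$ and using Lemma \ref{standard}.
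\end{proof}

Formula \eqref{oneM} is the identity that precedes Theorem 7.3 in \cite{CDL}.

\begin{example}
Let $\lambda=QS(1,0;2,1;2)=[5,3,0,0,0]$ and $q=t^{-2}$. The six linear factors are $x_i-t^3y$, $x_i-ty$ and $x_i-t^{-1}y$, for $i=1,2$. The alphabet $1+t+t^2\equiv1+\frac{t-q^{-1}t}{1-t}$ has type $(1|1)$, and the first row and first column of $[5,3]$ together have six boxes. Hence
\[
P_{53}\left(\X_2+(1+t+t^2)y\right)\equiv P_2(\X_2)\prod_{i=1}^2(x_i-t^3y)(x_i-ty)(x_i-t^{-1}y).
\]
\end{example}

\subsection{Complete factorization}

\begin{theorem}\label{main}
Let $\lambda=QS(\ell,k;s,r;\beta)$ and $\W=\X_k+[\ell]_t\,\Y_{0,\beta-1}$. Then
\begin{multline*}
MS_\lambda(\W+[n_0]_t\,y_\beta)\equiv P_\lambda(\W+[n_0]_t\,y_\beta)\\
\equiv\R\left(\W;t^{n_0}[s+r]_q\,y_\beta\right)\prod_{i=0}^{\beta-1}\R\left(\X_k+[\ell]_t\,\Y_{i+1,\beta-1};\,t^\ell[s]_q\,y_i\right).
\end{multline*}
\end{theorem}

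\begin{proof}
Apply Theorem \ref{one} with $\X_n=\W$ and $y=y_\beta$. This gives the first resultant, and settles the case $\beta=0$, where $\mu$ is zero. For $\beta\geq1$, use induction on $\beta$: apply the theorem to $\mu=QS(\ell,k;s,0;\beta-1)$, with the variables in the order $y_1,\dots,y_{\beta-1},y_0$. It says that $MS_\mu(\W)$ and $P_\mu(\W)$ both specialize to the product over $i$. This product is thus homogeneous of degree $|\mu|$, so the rescaling by $\gamma$ in \eqref{oneM} has no effect.
\end{proof}

This is \cite[Theorem 7.3]{CDL}, with the scalar factor determined. (In the arXiv version, the alphabet $[\ell]_t$ in the last product is misprinted as $[s]_t$.) The case $r=0$ is the staircase formula \cite[Theorem 6.6]{CDL}, and the case $r=\beta=0$ is the rectangular formula of \cite{DL}.

\section{Conclusion and perspectives}\label{concl}

\subsection{The second clustering property}

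Let $P^{(\alpha)}_\lambda$ denote the monic Jack polynomial.

\begin{corollary}
Suppose that $\ell+1$ and $s-1$ are coprime, and let $\alpha=-\frac{\ell+1}{s-1}$. Then $P^{(\alpha)}_\lambda$ and $P^{(\alpha)}_\mu$ are well defined, and
\[
P_\lambda^{(\alpha)}(x_1,\dots,x_n,\underbrace{y,\dots,y}_{n_0})=\prod_{i=1}^n(x_i-y)^{s+r}\,P_\mu^{(\alpha)}(x_1,\dots,x_n).
\]
\end{corollary}

\begin{proof}
Put $t=e^h$ and $q=e^{\alpha h}$. For $\alpha>0$, the function $c_\lambda P_\lambda/(1-t)^{|\lambda|}$ tends to the integral form $J_\lambda^{(\alpha)}$ as $h\to0$ \cite[VI.10]{Mac}. By (S2), the Taylor coefficients of $c_\lambda P_\lambda$ in $h$ are polynomials in $\alpha$, so this holds for every $\alpha$. Moreover,
\[
\frac{c_\lambda}{(1-t)^{|\lambda|}}\longrightarrow\prod_{(i,j)\in\lambda}\left(\alpha(\lambda_i-j)+\lambda'_j-i+1\right).
\]
For our value of $\alpha$, coprimality and \eqref{lattice} show that a zero factor here would force $c_\lambda\equiv0$, contrary to Lemma \ref{reg}. So $P_\lambda\to P_\lambda^{(\alpha)}$, and likewise for $\mu$. Take $\omega_1=1$ and let $u\to1$ in \eqref{oneP}.
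\end{proof}

For $k=0$, this is the second clustering property of \cite{BH2}. The parameters called $k$, $r$ and $s$ there are our $\ell$, $s$ and $\frac r{s-1}+1$.

\subsection{Other partitions and other clusters}

The identity $MS_\lambda\equiv P_\lambda$ in $N$ free variables is an intermediate step in \cite{CDL}. We have neither used nor reproved it, since the two polynomials are factorized separately above.

The first half of the proof of Proposition \ref{key} uses only that $\nu_n\geq m$. It therefore shows that $\R(\X_n;t^{n_0}[m]_q\,y)$ divides the specialization of $P_\nu(\X_n+[n_0]_t\,y)$ for every regular symmetric function $P_\nu$ with $\nu_n\geq m$. This is a Macdonald analogue of part of \cite[Theorem 1.1]{BGS}. It would be interesting to know whether the same count also yields the factorizations with several long clusters observed in \cite[Section 8.2]{CDL}.

\end{document}
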